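# The smoothing equation with arbitrary matrix weights: all solutions and their tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of $X\overset d=C+\sum_{j\le N}T_jX_j$ in $\mathbb R^d$, where the $T_j$ are arbitrary random real matrices, under a contraction hypothesis and moment conditions on the coefficients. The matrices may be singular, reducible and dependent, and nothing is assumed about $X$. The solutions are in explicit bijection with the admissible Lévy exponents that solve a deterministic linear equation. For irreducible nonlattice weights we solve that equation, showing that all solutions are mixtures of stable laws, and we obtain their exact power tails.

## 1. Introduction

Let $(N,C,T_1,\dots,T_N)$ consist of a nonnegative integer, a vector in $\mathbb R^d$ and real $d\times d$ matrices, with an arbitrary joint law. We study

$$X\overset d=C+\sum_{j=1}^N T_jX_j, \tag{1}$$

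where the $X_j$ are independent copies of $X$, independent of the coefficients. There are two basic questions: what are the solutions, and what are their tails?

### Previous results

For $d=1$ and signed weights, Jelenković and Olvera-Cravioto [JO1] found the tail of one particular solution, extending [Ke, Go]. They noted that other solutions can exist. Positivity of their constant was proved in [ADM, JO2, BDZ].

The full solution set has been determined in the following settings:

* nonnegative scalar weights [DL, ABM, AM] and real scalar weights [IM];
* similarities, that is, multiples of orthogonal matrices [MM];
* nonnegative matrices with a positivity condition, for nonnegative solutions only [Me, KM].

For more general matrices, particular solutions were known, namely Gaussian mixtures [BaM] and solutions obtained by contraction. The tails of the latter were found in [BDMM, BuM] under proximality or density assumptions. The positivity result in [BuM] requires conditionally i.i.d. weights, or fixed $N$ and bounded weights. For $N=1$ see [GL].

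Mentemeier [Me] calls the characterization of all solutions for general matrices "the long-term goal". To my knowledge it was open even for $N=2$ and generic bounded $2\times2$ matrices.

### Setting

The vectors $x,X,C$ are columns and $\xi$ is a row, so $\xi x$ is the scalar product. Attach i.i.d. copies $(N_v,C_v,T_{v,1},\dots)$ of the coefficients to the vertices $v$ of the Galton–Watson tree they generate. Let $\mathcal F_n$ be generated by the copies with $|v|<n$. Put $L_\varnothing=I$, $L_{vj}=L_vT_{v,j}$, and

$$R_n=\sum_{|v|<n}L_vC_v,\quad M_n=\mathbb E\sum_{|v|=n}\delta_{L_v},\quad a_n(t)=\mathbb E\sum_{|v|=n}\|L_v\|^t,\quad m(t)=\lim_n a_n(t)^{1/n},$$

with $0^0=0$. Define

$$Pf(\xi)=\mathbb E\sum_j f(\xi T_j),\qquad \hat Pf(x)=\mathbb E\sum_jf(T_jx),\qquad D=1+|C|+\max_j\|T_j\|.$$

Our hypothesis is the following.

**(H)** $N$ has moments of all orders, and there are $0<s<s'$ with $m(s)<1$ and $\mathbb E D^{s'}<\infty$.

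Put $C^\circ=C$ if $s>1$ and $C^\circ=0$ if $s\le1$. Define the linear subspace

$$F=\{x:\Theta(x)<\infty\},\qquad \Theta(x)=\mathbb E\sum_v\big(1\wedge|L_vx|^2\big).$$

A *Lévy exponent* is the continuous logarithm of an infinitely divisible characteristic function:

$$\Psi(\xi)=i\xi b-\tfrac12\xi\Sigma\xi^\top+\int\big(e^{i\xi x}-1-i\xi x\mathbf 1_{|x|\le1}\big)\,\nu(dx).$$

Call $\Psi$ *admissible* if

* **(A1)** $\Psi(\xi)=O(|\xi|^s)$ as $|\xi|\to\infty$;
* **(A2)** $\Psi(\xi)=P\Psi(\xi)+i\xi\,\mathbb EC^\circ$ for all $\xi$;
* **(A3)** $C':=C^\circ+\sum_jT_jb-b$ lies in $F$ almost surely.

If $s\le2$, then $F=\mathbb R^d$ and (A3) is automatic.

### Results

**Theorem A (arbitrary matrices).** *Assume (H). For every admissible $\Psi$, the limit*

$$\Lambda(\xi)=\lim_{n\to\infty}\Big(i\xi R_n+\sum_{|v|=n}\Psi(\xi L_v)\Big)$$

*exists almost surely, locally uniformly in $\xi$, and is a random Lévy exponent. The function $\mathbb Ee^{\Lambda(\xi)}$ is the characteristic function of a solution of (1). Every solution arises in this way from exactly one admissible $\Psi$.*

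In this generality there is no single index of stability. For example, deterministic equal weights give operator-semistable laws.

Let $\Gamma=\bigcup_{n\ge0}\operatorname{supp}M_n$, which is a semigroup. The weights are *irreducible* if $\Gamma$ preserves no subspace other than $0$ and $\mathbb R^d$.

Let $\mathbb G$ be the closed subgroup of $\mathbb R^*$ generated by all $\lambda\neq0$ for which there are $g_n,g_n'\in\Gamma\setminus\{0\}$ with $\|g_n'-\lambda g_n\|=o(\|g_n\|)$. The weights are *nonlattice* if $\mathbb G\supset(0,\infty)$. For $d=1$ this is the usual nonarithmetic condition.

A matrix $g$ is *proximal* if it has a simple eigenvalue of strictly largest modulus. If $g\in\Gamma$, that eigenvalue lies in $\mathbb G$: take $g_n=g^n$ and $g_n'=g^{n+1}$. For $d\ge2$, invertible, strongly irreducible and proximal weights are therefore nonlattice, because the moduli of these eigenvalues generate a dense subgroup of $(0,\infty)$ [GL].

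Put $\alpha=\inf\{t>0:m(t)<1\}$. By log-convexity, (H) remains true if $s$ is lowered to any value above $\alpha$. For $\alpha>0$, let $\mathcal E_\alpha$ be the cone of finite measures $\omega$ on the unit sphere $\mathbb S$ such that $\int\hat Pf\,d\omega=\int f\,d\omega$ for every continuous, positively $\alpha$-homogeneous $f$. Finally, set

$$\kappa_\alpha(y)=|y|^\alpha\big(1-i\tan\tfrac{\pi\alpha}2\operatorname{sgn}y\big)\quad(\alpha\ne1),\qquad \kappa_1(y)=|y|+\tfrac{2i}\pi y\log|y|.$$

**Theorem B (explicit form).** *Assume (H) and irreducibility. If $\alpha<1$, take $s<1$.*

1. *If $\alpha=0$, the only solution is $\sum_vL_vC_v$.*
2. *If $\alpha\ge2$, the admissible exponents are the functions $i\xi b-\frac12\xi\Sigma\xi^\top$ with $C+\sum_jT_jb=b$ a.s. and $\Sigma=\mathbb E\sum_jT_j\Sigma T_j^\top\ge0$. A nonzero such $\Sigma$ exists exactly when $\alpha=2$.*
3. *If $0<\alpha<2$ and the weights are nonlattice, the admissible exponents are exactly*
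$$\Psi(\xi)=i\xi w-\int\kappa_\alpha(\xi\theta)\,\omega(d\theta),\qquad\omega\in\mathcal E_\alpha,$$
*where $w=0$ if $\alpha<1$, and otherwise $w$ is any solution of*
$$w=\mathbb EC+\mathbb E\sum_jT_jw-\mathbf 1_{\alpha=1}\,\frac2\pi\int\mathbb E\sum_jT_j\theta\log|T_j\theta|\;\omega(d\theta).$$
*The cone $\mathcal E_\alpha$ is nonzero. If $-1\in\mathbb G$, all its elements are symmetric. If $\Gamma$ contains a proximal matrix, the cone has dimension at most two and its symmetric elements form one ray.*

The Lévy measure $\nu$ attached to a solution does not depend on $s$; see Section 5. Below, convergence of measures is tested on bounded continuous functions vanishing near $0$.

**Theorem C (tails of all solutions).** *Assume (H), with irreducible nonlattice weights. Let $X$ be a nonconstant solution, and let $\nu$ be the Lévy measure of its admissible exponent.*

1. *If $\nu\ne0$, then $y^\alpha\,\mathbb P(X/y\in\cdot)\to\nu$ as $y\to\infty$.*
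2. *If $\nu=0$ and $m(\beta)=1$ for some $\beta\in(s,s')$, then $y^\beta\,\mathbb P(X/y\in\cdot)$ converges.*

*In both cases the limit gives positive mass to $\{x:|\xi x|>1\}$ for every $\xi\neq0$.*

The contraction hypothesis is close to necessary.

**Proposition D.** *Without any moment assumption, if the weights are irreducible and (1) has a nonconstant solution, then $\sup_na_n(t)<\infty$ for some $t\in[0,2]$.*

Thus, for irreducible weights with enough moments, (H) omits only the boundary case $\inf m=1$. We do not treat that case. For the special weights listed earlier, previous results need fewer moments, and some cover the boundary case. On the other hand, we need neither the spread-out assumptions at $\alpha=1$ of [IM, MM] nor the convergence of $R_n$ assumed in [IM].

**Example (inelastic collisions).** Let $d\ge2$, $N=2$, $C=0$, $T_2=\gamma\theta\theta^\top$ and $T_1=I-T_2$, where $\theta$ is uniform on $\mathbb S$ and $0<\gamma<1$. Then $m(1)>1>m(2)$. Products of four rank-one weights, with the first and last equal, show that $\mathbb G=\mathbb R^*$. Hence every steady state has the form $w+\lambda X_0$, for a single rotation-invariant $X_0$ with tail index $\alpha\in(1,2)$.

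**Method.** The disintegration into infinitely divisible laws comes from [Ca, AM], and the eigenmeasures come from [Ke, GL]. Lemma 7 adapts the Choquet–Deny compactness argument; compare [DL, Me]. Bounding tails from below through the largest weight follows [Go, JO2].

The main new step is Lemma 4. It shows that the variance of one step of the multiplicative martingale is summable over the tree. This linearizes (1) without renewal theory or a spectral gap.

## 2. Preliminaries

We assume (H) except in Proposition D. The letters $K$ and $c$ denote positive constants that may change from line to line. Standard facts on infinite divisibility are in [Sa]. One of them is that, for any measure $\mu$,

$$\mu(|x|>1/r)\le K\sup_{|\xi|\le r}\int(1-\cos\xi x)\,\mu(dx). \tag{2}$$

By Hölder's inequality, $\mathbb E[(1+N)^kD^t]<\infty$ for all $k$ and all $t<s'$. The sequence $a_n(t)$ is submultiplicative, and $m$ is log-convex and continuous on $(0,s')$.

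Fix $\rho\in(m(s),1)$. Then $a_n(s)\le K\rho^n$, so $\max_{|v|=n}\|L_v\|\to0$ a.s. The function $V=\sum_n\rho^{-n}P^n|\cdot|^s$ satisfies

$$|\xi|^s\le V(\xi)\le K|\xi|^s,\qquad PV\le\rho V.$$

Let $R_n^\circ=\sum_{|v|<n}L_vC^\circ_v$. Then $R_n-R_n^\circ$ converges a.s. to some $R^*$ with $\mathbb E|R^*|^s<\infty$. Indeed, the difference vanishes if $s>1$, and subadditivity applies if $s\le1$.

For $[0,1]$-valued $u$, put

$$\mathcal Nu(\xi)=\mathbb E\Big[1-\prod_j\big(1-u(\xi T_j)\big)\Big].$$

Write $G=\sum_{n\ge0}P^n$. Call $f\ge0$ *negligible* if $Gf$ is finite everywhere and tends to $0$ at the origin. The function $|\xi|^s$ is negligible. The class is stable under sums, domination and $P$.

**A good event.** Fix $s_1\in(s,s')$ and put $\eta=1-s/s_1$. For $\varepsilon\in(0,1)$ and $0<|\xi|\le1$, let

$$A_\xi=\{D\le|\xi|^{\eta-1},\ N\le|\xi|^{-\varepsilon\eta}\}.$$

Since $\mathbf 1_{A_\xi^c}\le|\xi|^s(D^{s_1}+N^{s/(\varepsilon\eta)})$, we have

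$$\mathbb E\big[(1+N)(1+D^s|\xi|^s);A_\xi^c\big]\le K|\xi|^s. \tag{3}$$

On $A_\xi$ we have $|\xi C|,|\xi T_j|\le|\xi|^\eta$, and so $N\le|\xi T_j|^{-\varepsilon}$.

For $f$ with $f(0)=0$, put $[f]_\varepsilon(\xi)=|\xi|^{-\varepsilon}|f(\xi)|^2\mathbf 1_{0<|\xi|\le1}$. By Cauchy–Schwarz,

$$\mathbb E\Big[\Big|\sum_jf(\xi T_j)-f(\xi)\Big|^2;A_\xi\Big]\le2\big(P[f]_\varepsilon+[f]_\varepsilon\big)(\xi). \tag{4}$$

Call a continuous $f$ *tame* if $|f(\xi)|\le K(|\xi|^\delta+|\xi|^s)$ for some $0<\delta\le1\wedge s$. For such $f$, define

$$\Delta_f(\xi)=i\xi C^\circ+\sum_jf(\xi T_j)-f(\xi),\qquad \Lambda_n^f(\xi)=i\xi R_n^\circ+\sum_{|v|=n}f(\xi L_v).$$

We have $|\Delta_f|\le K(1+N)(1+D^s|\xi|^s)$. Hence $\mathbb E|\Delta_f|\le K|\xi|^s$ outside any fixed neighbourhood of $0$. For $\varepsilon\le\delta/2$,

$$|\Delta_f|\le K|\xi|^{\eta\delta/2}\ \text{ on }A_\xi,\qquad\mathbb E\big[|\Delta_f|;A_\xi^c\big]\le K|\xi|^s. \tag{5}$$

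Put $q_f=\mathbb E\big[|\Delta_f|\wedge|\Delta_f|^2\big]$ and $r_f=\mathbb E\Delta_f$.

**Lemma 1.** *If $q_f$ and $|r_f|$ are negligible, then for each $\xi$ the sequence $\Lambda_n^f(\xi)$ converges a.s. and in $L^1$. Its limit satisfies*
$$\mathbb E|\Lambda^f_\infty-f|\le\sqrt{Gq_f}+2Gq_f+G|r_f|.$$

*Proof.* We have $\Lambda_n^f(\xi)-f(\xi)=\sum_{|v|<n}\Delta_{f,v}(\xi L_v)$, where $\Delta_{f,v}$ uses the coefficients at $v$. Split each term into the centred version of $\Delta\mathbf 1_{|\Delta|\le1}$, the centred version of $\Delta\mathbf 1_{|\Delta|>1}$, and its mean, all conditionally on $\mathcal F_{|v|}$.

The first parts form a martingale with second moment at most $Gq_f$. The expected absolute sums of the other two parts are at most $2Gq_f$ and $G|r_f|$. ∎

Write $|\xi|_F=\sup\{|\xi x|:x\in F,\ |x|\le1\}$.

**Lemma 2.** *The subspace $F$ is $\Gamma$-invariant. For some $t_0\in(0,2)$, the sequence $\mathbb E\sum_{|v|=n}\|L_v|_F\|^{t_0}$ decays exponentially. In particular, $|\xi|_F^{t_0}$ is negligible.*

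*Proof.* Invariance follows from $\hat P\Theta\le\Theta$. If $s<2$, take $t_0=s$.

Otherwise, the inequality $y^2\le(1\wedge y^2)+y^s$ shows that $\mathbb E\sum_v\|L_v|_F\|^2<\infty$. So $\mathbb E\sum_{|v|=n}\|L_v|_F\|^t<1$ for some $n$ at $t=2$, and by continuity at some $t_0<2$. Submultiplicativity finishes the proof. ∎

## 3. Every solution has a finite moment

**Lemma 3.** *Let $X$ have characteristic function $\phi$, and put $u=1-|\phi|^2$. Suppose that $u\ge\mathcal Nu$. Suppose also that a function $q\ge|1-\phi|$ satisfies*
$$q(0)=0,\qquad|q(\xi)-q(\xi')|\le K|\phi(\xi)-\phi(\xi')|,\qquad q\le Pq+K|\xi|^{\delta_0}$$
*for some $\delta_0>0$. Then $\mathbb E|X|^\delta<\infty$ for some $\delta>0$.*

*Proof.* We induct along a maximal chain of $\Gamma$-invariant subspaces of rows. Let $W\subset W'$ be consecutive members. Suppose $\mathbb E|\xi X|^\delta\le K|\xi|^\delta$ on $W$, with $\delta\le\min(1,s,\delta_0)$.

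Let $\Pi$ be the orthogonal projection onto $B=W'\ominus W$, and write $g^B=\Pi g\Pi$. The map $g\mapsto g^B$ is multiplicative on $\Gamma$ and gives an irreducible action on $B$. For $\xi\in B$, the row $\xi g-\xi g^B$ lies in $W$ and has norm at most $|\xi|\|g\|$. It suffices to show that $\Pi X$ has a finite moment of positive order.

Let $z_n=M_n\{g:g^B\ne0\}$.

*Case 1: $z_n$ is bounded.* Let $P_B$ be the operator $P$ for the weights $T_j^B$. By the induction hypothesis,
$$|q(\xi T_j)-q(\xi T_j^B)|\le K\|T_j\|^\delta|\xi|^\delta.$$
Since $q$ is bounded, we obtain $q\le P_Bq+K|\xi|^\delta$ on $B$. Hölder's inequality gives
$$P_B^n|\cdot|^\delta\le z_n^{1-\delta/s}a_n(s)^{\delta/s}|\cdot|^\delta,$$
which is summable in $n$.

For every $\epsilon>0$ we have $q\le\epsilon\mathbf 1_{\xi\ne0}+K_\epsilon|\xi|^s$, and hence $P_B^nq\to0$. Iteration gives $q\le K|\xi|^\delta$ on $B$. Now apply (2).

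*Case 2: $z_n$ is unbounded.* Define $M_{n,k}$ like $M_n$, with the expectation restricted to the event that generation $n$ has at most $k$ vertices, all with $\|L_v\|\le k$. Then $M_{n,k}\uparrow M_n$ as $k\to\infty$.

Let $\tilde X$ be the difference of two independent copies of $X$, and put
$$u_*(\xi)=\mathbb E[1\wedge|\xi\tilde X|^2],\qquad U(r)=\mathbb E[1\wedge r^2|\Pi\tilde X|^2].$$

Iterating $u\ge\mathcal Nu$ gives $u(\xi)\ge\mathbb E[1-\prod_{|v|=n}(1-u(\xi L_v))]$. Therefore $u(\xi)\ge\frac12\int u(\xi g)\,M_{n,k}(dg)$ when $|\xi|$ is small in terms of $n$ and $k$. Since $\int_0^1u(t\xi)\,dt\asymp u_*(\xi)$ with absolute constants, there is an absolute $c_0>0$ such that, for these $\xi$,

$$u_*(\xi)\ge c_0\int u_*(\xi g)\,M_{n,k}(dg). \tag{6}$$

For nonzero $\xi\in B$, the rows $\xi g^B$ with $g\in\operatorname{supp}M_l$, $l<d$, span $B$. Indeed, the successive spans grow until they become invariant. By compactness there are $k_0$ and $c>0$ such that $\hat M=\sum_{l<d}M_{l,k_0}$ satisfies

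$$\hat M\{g:|\xi g^Bx|>c\}>c\quad\text{for all unit }\xi,x^\top\in B. \tag{7}$$

In detail, the sets of pairs for which this holds with $k_0=k$ and $c=1/k$ are open by Fatou's lemma, increase with $k$, and cover all pairs.

Take $\xi\in B$ with $|\xi|=r$ small. Apply (6) three times, and use $u_*(\xi g)\ge\frac12u_*(\xi g^B)-K\|g\|^\delta r^\delta$. This gives
$$U(r)+K_{n,k}r^\delta\ge c\iiint u_*(\xi g_1^Bg^Bg_2^B)\,\hat M(dg_1)\,M_{n,k}(dg)\,\hat M(dg_2).$$
Apply (7) to $g_2$, with $x$ the direction of $\Pi\tilde X$. Then apply it to $g_1$, with $x$ a top left singular vector of $g^B$. Since $U(yr)\ge y^2U(r)$ for $y\le1$, we get, for small $r$,

$$U(r)+K_{n,k}r^\delta\ge c_1\int U(r\|g^B\|)\,M_{n,k}(dg), \tag{8}$$

with $c_1$ independent of $n$ and $k$.

Choose $n$, $k$ and $y\in(0,1)$ with $c_1M_{n,k}\{\|g^B\|\ge y\}\ge2$. Then $U(yr)\le\frac12U(r)+Kr^\delta$ for small $r$. So $U$ decays polynomially at $0$. Hence $\Pi\tilde X$, and therefore $\Pi X$, has a finite moment of positive order. ∎

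**Proof of Proposition D.** By Jensen's inequality, a solution satisfies $u\ge\mathcal Nu$. With $W=0$ and $B=\mathbb R^d$, the derivation of (8) uses no moments and has no error term.

We have $0<U(1)r^2\le U(r)\le1$ for $r\le1$. Choose $r_l\to0$ with $\log U(r_l)/\log r_l\to t\in[0,2]$. For fixed $y,r_0>0$, the average of $\log(U(yr)/U(r))$ over $[r_l,r_0]$ with respect to $dr/r$ telescopes and tends to $t\log y$.

Divide (8) by $U(r)$ and average. Jensen's inequality and Fatou's lemma give $\int\|g\|^t\,M_{n,k}(dg)\le1/c_1$. Let $k\to\infty$. ∎

## 4. The potential estimate

**Lemma 4.** *Let $u:\mathbb R^d\to[0,1]$ be continuous, with $u\le K|\xi|^\delta$ for some $\delta\in(0,1]$, and suppose $\sigma:=u-\mathcal Nu\ge0$. Then for every $\gamma>0$,*
$$G\big(\sigma+(1\wedge|\xi|)^\gamma u\big)\le K(u+|\xi|^s).$$

*Proof.* We may assume $\gamma<s$ and $\gamma\le\eta\delta/2$. Take $\varepsilon=\delta/2$. On $A_\xi$, the sum $S=\sum_ju(\xi T_j)$ is at most $K_0|\xi|^\gamma$. Also
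$$1-\prod_j(1-u(\xi T_j))\ge1-e^{-S}\ge \frac{S}{1+S}.$$
Together with (3), this gives
$$Pu+\sigma\le(1+K_0|\xi|^\gamma)u+K|\xi|^s\qquad(|\xi|\le1).$$

Put $\vartheta=\gamma/s$, and choose $r_0\le1$ with $\rho_1:=(1+K_0r_0^\gamma)\rho^\vartheta<1$. For $|\xi|>r_0$ we have $Pu+\sigma\le\mathbb EN+1\le K|\xi|^s$. Hence, for large $K_1\ge1$, the function $h=u+K_1V$ satisfies everywhere

$$Ph+\sigma\le h+K_0|\xi|^\gamma u\,\mathbf 1_{|\xi|\le r_0}. \tag{9}$$

Now interpolate by setting $f=h^{1-\vartheta}V^\vartheta$. Then $|\xi|^\gamma u\le f\le h$. By Hölder's inequality and (9),
$$Pf\le(Ph)^{1-\vartheta}(PV)^\vartheta\le\rho_1f.$$
So $Gf\le h/(1-\rho_1)$. Finally, (9) gives $\sigma\le h-Ph+K_0f$, and summing yields $G\sigma\le h+K_0Gf$. ∎

**Lemma 5.** *Let the Lévy exponent $\Psi$ satisfy (A1) and (A2), and put $\Psi_0=\Psi-i\xi b$. Then*

$$\Sigma=\mathbb E\sum_jT_j\Sigma T_j^\top,\qquad\int\hat Pf\,d\nu=\int f\,d\nu\quad(f\ge0,\ f(0)=0). \tag{10}$$

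*Moreover, $\nu$ is carried by $F$, $\Psi$ is tame, and $[\Psi_0]_\varepsilon$ is negligible for small $\varepsilon$.*

*Proof.* Put $\psi=-\operatorname{Re}\Psi$. Since $P\psi=\psi$ is locally bounded, Tonelli's theorem shows that $\mathbb E\sum_j\nu\circ T_j^{-1}$, restricted to $\mathbb R^d\setminus\{0\}$, is a Lévy measure. Fubini's theorem and uniqueness of the Lévy triplet give (10).

Let $u=1-e^{-2\psi}$. Jensen's inequality gives $\mathcal Nu\le1-e^{-2P\psi}=u$. For $q=1\wedge\psi$, (A1) gives $\psi\le q+K|\xi|^s$, so $q\le P\psi\le Pq+K|\xi|^s$. Thus Lemma 3 applies to $\phi=e^{-\psi}$. For some $\delta\in(0,1]$ we obtain
$$\psi(\xi)\le K|\xi|^\delta\quad(|\xi|\le1),\qquad\nu(|x|>y)\le Ky^{-\delta}\quad(y\ge1).$$
By Lemma 4, $|\xi|^\gamma\psi\,\mathbf 1_{|\xi|\le1}$ is negligible for every $\gamma>0$.

To prove $\nu(F^c)=0$, we may assume $s>2$. By (10), $\hat P$ is a positive contraction of $L^1(\nu)$. Hopf's decomposition [Kr, §3.1] implies the following: if $\sum_n\hat P^nf<\infty$ a.e. for one strictly positive $f\in L^1(\nu)$, then this holds for every nonnegative $f\in L^1(\nu)$. It holds for $1\wedge|x|^s$, and therefore for $1\wedge|x|^2$. Thus $\Theta<\infty$ $\nu$-a.e.

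For $|\xi|\le1$ and $y\ge1$, split the Lévy integral at $|x|=1$ and $|x|=y$. On $|x|>y$, use Cauchy–Schwarz and $\sin^2\le2(1-\cos)$. This gives
$$|\operatorname{Im}\Psi_0(\xi)|\le Ky|\xi|_F+\big(2\psi(\xi)\,\nu(|x|>y)\big)^{1/2}.$$
Take $y=|\xi|^{-a}$ with $a=(2-t_0)/3$. Then
$$|\Psi_0|^2\le K|\xi|^{-2a}|\xi|_F^2+K|\xi|^{a\delta}\psi,$$
so $\Psi$ is tame. For $\varepsilon\le a\delta/2$,
$$[\Psi_0]_\varepsilon\le K|\xi|_F^{t_0}+K|\xi|^{a\delta/2}\psi\,\mathbf 1_{|\xi|\le1},$$
which is negligible. ∎

## 5. Proof of Theorem A

### From a solution to an exponent

Let $\phi$ be the characteristic function of a solution. Then
$$\Phi_n(\xi)=e^{i\xi R_n}\prod_{|v|=n}\phi(\xi L_v)$$
is a martingale with mean $\phi(\xi)$. For $u=1-|\phi|^2$ we have the identity
$$\sigma:=u-\mathcal Nu=\mathbb E|\Phi_1|^2-|\phi|^2=\mathbb E|\Phi_1-\phi|^2\ge0.$$
Also, $q=|1-\phi|$ satisfies $q\le Pq+\mathbb E|1-e^{i\xi C}|$. By Lemma 3, $|1-\phi|\le K|\xi|^\delta$ for some $0<\delta\le1\wedge s$. By Lemma 4, $\sigma$ is negligible.

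Let $\ell$ be a bounded continuous function equal to $\log\phi$ near $0$. It is tame. We claim that

$$q_\ell+|r_\ell|\le K(\sigma+|\xi|^s). \tag{11}$$

Only small $\xi$ need attention. On $A_\xi$, the variable $Y=\Delta_\ell+i\xi(C-C^\circ)$ satisfies $|Y|\le\frac12$ and $e^Y=\Phi_1/\phi$. There we have $|Y|\le2|e^Y-1|$ and $|e^Y-1-Y|\le|Y|^2$.

The first inequality gives $\mathbb E[|Y|^2;A_\xi]\le K\sigma$. The second, together with $\mathbb E[\Phi_1/\phi-1]=0$ and (3), gives $|\mathbb E[Y;A_\xi]|\le K(\sigma+|\xi|^s)$.

The term $\xi(C-C^\circ)$ vanishes unless $s\le1$. In that case its modulus and its square are at most $|\xi C|^s$ on $A_\xi$. Now (5) proves (11).

By Lemma 1, $\Lambda_n^\ell(\xi)$ converges a.s. and in $L^1$ to some $\Lambda^\circ(\xi)$. Define
$$\Psi=\mathbb E\Lambda^\circ=\ell+Gr_\ell=\lim_n\big(P^n\ell+i\xi\,\mathbb ER_n^\circ\big).$$
The last formula shows that changing $s$ changes $\Psi$ only by a linear function. By (11) and Lemma 4,

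$$|\Psi-\ell|\le KG(\sigma+|\cdot|^s)\le K(u+|\xi|^s). \tag{12}$$

This gives (A1) and continuity of $\Psi$ at $0$. Since $r_\ell=i\xi\mathbb EC^\circ+P\ell-\ell$ and $PGr_\ell=Gr_\ell-r_\ell$, we also get (A2).

*The function $\Psi$ is a Lévy exponent.* The probability measures with transforms $\Phi_n$ form a measure-valued martingale. They converge vaguely a.s., as one sees by testing a countable dense subset of $C_0$. The mean of the limit is the law of $X$, so the limit has mass one a.s. Hence $\Phi_n$ converges a.s., locally uniformly, to a characteristic function.

Since $\max_{|v|=n}\|L_v\|\to0$, the limit law is a limit of shifted row sums of a null array. It is therefore infinitely divisible [Sa, Theorem 9.3].

On any fixed ball and for large $n$, the continuous logarithm of $\Phi_n$ is $\Lambda_n^\ell+i\xi(R_n-R_n^\circ)$. Therefore $\Lambda_n^\ell$ converges locally uniformly a.s., $\Lambda^\circ$ is a random Lévy exponent, and

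$$\phi(\xi)=\mathbb E\exp\big(\Lambda^\circ(\xi)+i\xi R^*\big). \tag{13}$$

Taking expectations, $\Psi$ is Hermitian and conditionally positive definite, with $\Psi(0)=0$. Being continuous at $0$, it is a Lévy exponent by the theorems of Schoenberg and Bochner.

*Condition (A3) holds.* Put $\ell_0=\ell-i\xi b=\Psi_0+(\ell-\Psi)$. On the unit ball, (12) gives $|\ell-\Psi|^2\le K|\xi|^\delta(u+|\xi|^s)$. By Lemmas 4 and 5, $[\ell_0]_\varepsilon$ is negligible for small $\varepsilon$. Now
$$i\xi C'=\Delta_\ell(\xi)-\Big(\sum_j\ell_0(\xi T_j)-\ell_0(\xi)\Big).$$
By (3), (4) and (11), the function $\mathbb E[1\wedge|\xi C'|^2]$ is negligible. Applying $G$ and summing over the coordinate rows gives $\mathbb E\Theta(C')<\infty$. So $C'\in F$ a.s.

*The exponent determines the solution.* We have
$$\mathbb E[\Lambda^\circ(\xi)\mid\mathcal F_n]=\Lambda_n^\ell(\xi)+\sum_{|v|=n}Gr_\ell(\xi L_v)=\Lambda_n^\Psi(\xi).$$
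Thus $\Lambda_n^\Psi(\xi)\to\Lambda^\circ(\xi)$ a.s., and (13) is the representation claimed in the theorem.

### From an exponent to a solution

Let $\Psi$ be admissible. By Lemma 5 it is tame, and by (A2) we have $r_\Psi=0$. Moreover,
$$\Delta_\Psi(\xi)=i\xi C'+\sum_j\Psi_0(\xi T_j)-\Psi_0(\xi).$$

If $s\le2$, then $\mathbb E[|\xi C'|^2;A_\xi]\le K|\xi|^s$, because $|\xi C'|$ is bounded on $A_\xi$. If $s>2$, then (A3) gives $\mathbb E|\xi C'|^2\le K|\xi|_F^{t_0}$ for $|\xi|\le1$. By (4), (5) and Lemmas 2 and 5, $q_\Psi$ is negligible.

By Lemma 1, for each $\xi$,
$$\Lambda_n(\xi):=i\xi R_n+\sum_{|v|=n}\Psi(\xi L_v)\longrightarrow\Lambda(\xi):=\Lambda_\infty^\Psi(\xi)+i\xi R^*\quad\text{a.s.}$$
The same lemma shows that $\Lambda(\xi)\to0$ in probability as $\xi\to0$.

The characteristic functions $\phi_n=\mathbb Ee^{\Lambda_n}$ therefore converge to $\phi=\mathbb Ee^\Lambda$, which is continuous at $0$. They satisfy $\phi_{n+1}(\xi)=\mathbb E[e^{i\xi C}\prod_j\phi_n(\xi T_j)]$. Hence $\phi$ is the characteristic function of a solution.

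### Uniqueness of the exponent

Apply the first construction to this $\phi$. It produces a random Lévy exponent $\Lambda'$ with $\Phi_k\to e^{\Lambda'}$, and an admissible exponent $\Psi'=\mathbb E[\Lambda'-i\xi R^*]$. By the branching property,
$$\mathbb E[e^{\Lambda(\xi)}\mid\mathcal F_k]=\lim_ne^{i\xi R_k}\prod_{|v|=k}\phi_{n-k}(\xi L_v)=\Phi_k(\xi).$$
So $e^{\Lambda(\xi)}=e^{\Lambda'(\xi)}$ a.s. for each $\xi$.

By Fubini's theorem, almost surely the characteristic functions $e^{\Lambda_n}$ converge Lebesgue-a.e. to the characteristic function $e^{\Lambda'}$. This implies weak convergence of the laws. Hence $\Lambda_n\to\Lambda'$ locally uniformly, as the theorem asserts. Finally, $\Psi'=\mathbb E\Lambda_\infty^\Psi=\Psi$, so $\phi$ determines $\Psi$. ∎

## 6. Irreducible weights

From now on the weights are irreducible. We also let $P$ act on functions of a $d\times d$ matrix, by $Ph(a)=\mathbb E\sum_jh(aT_j)$.

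**Lemma 6.** *For $t\in(0,s')$ there is a continuous, even, $t$-homogeneous function $e_t$ on matrices, or on rows, with $e_t(a)\asymp\|a\|^t$ and $Pe_t=m(t)e_t$. There is a similar function $\hat e_t$ on columns for $\hat P$. Moreover, $a_n(t)\asymp m(t)^n$, and $\mathcal E_\alpha\ne\{0\}$ if $\alpha>0$.*

*Proof.* For a measure $\omega$ on $\mathbb S$, define $\mathcal P\omega$ by $\int f\,d\mathcal P\omega=\int\hat Pf\,d\omega$ for positively $t$-homogeneous $f$. Apply the Schauder–Tychonoff theorem to the normalization of $\omega\mapsto\omega+\mathcal P\omega$. This gives a probability measure with $\mathcal P\omega=k\omega$ for some $k\ge0$.

Put $e_t(a)=\int|a\theta|^t\omega(d\theta)$, so that $Pe_t=ke_t$. The rows on which $e_t$ vanishes form a proper invariant subspace, which must be $0$. Hence $e_t(a)\asymp\|a\|^t$, $a_n(t)\asymp k^n$ and $k=m(t)$.

Transposition gives $\hat e_t$. Finally, $m(\alpha)=1$ when $\alpha>0$, so the construction at $t=\alpha$ gives a nonzero element of $\mathcal E_\alpha$. ∎

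Call a real function $h$ on matrices *$t$-regular* if $h(0)=0$ and
$$|h(a)-h(a')|\le K\|a-a'\|^\gamma(\|a\|+\|a'\|)^{t-\gamma},\qquad\gamma=1\wedge(t/2).$$
A *test function* is a bounded Lipschitz function on $\mathbb R^d$ vanishing near $0$.

If $\chi$ is a test function and $\mu(|x|>r)\le Kr^{-t}$ for all $r>0$, then $h(a)=\int\chi(ax)\,\mu(dx)$ is $t$-regular. Indeed,
$$|\chi(ax)-\chi(a'x)|\le K\|a-a'\|^\gamma|x|^\gamma\,\mathbf 1\{|x|>c/(\|a\|+\|a'\|)\}.$$

**Lemma 7.** *Let $t\in(0,s')$ satisfy $m(t)=1$. If $h$ is $t$-regular and $Ph=h$, then $h(\lambda a)=|\lambda|^th(a)$ for all $\lambda\in\mathbb G$.*

*Proof.* The $\lambda$ with this property form a closed group. So it suffices to treat $\lambda$ with $\|g_n'-\lambda g_n\|=o(\|g_n\|)$. We may assume $g_n/\|g_n\|\to g_\infty$.

Let $\mathcal K$ be the locally uniform closure of $\{r^{-t}h(r\,\cdot):r>0\}$. It is compact by Arzelà–Ascoli and invariant under these rescalings. Its members are $t$-regular and, by dominated convergence, $P$-invariant. For $f\in\mathcal K$ and $a\ne0$, put
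$$H(f,a)=f(a)/e_t(a),\qquad J(f,a)=H(f,\lambda a)-H(f,a).$$
By rescaling and compactness, choose $(f,a)$ maximizing $J$ and, subject to that, maximizing $H$.

Both values at $a$ are averages of the values at $ag$ under the probability measure $e_t(ag)M_n(dg)/e_t(a)$. It follows that first $J(f,\cdot)$, and then $H(f,\cdot)$, is constant on $a\Gamma\setminus\{0\}$.

By irreducibility, choose $g\in\Gamma$ with $agg_\infty\ne0$. For large $n$,
$$\max J=J(f,agg_n)=H(f,\lambda agg_n)-H(f,agg_n').$$
The right side tends to $0$ by regularity. Hence $J\le0$ everywhere. Applying the same argument to $-h$ completes the proof. ∎

### Proof of Theorem B

**Part 1.** Here $m(t)<1$ for all $t\in(0,s]$. An admissible $\Psi$ is tame, so $\Psi=P^n\Psi\to0$.

**Part 2.** By Lemma 2 and irreducibility, $F=0$. Hence $\nu=0$ by Lemma 5, and admissibility reduces to the stated conditions.

A nonzero invariant $\Sigma$ has an invariant null space of rows, so it is positive definite. This forces $m(2)=1$, and then $\alpha=2$ by log-convexity. Conversely, if $\alpha=2$, take $\Sigma=\int\theta\theta^\top\omega(d\theta)$ with $0\ne\omega\in\mathcal E_2$.

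**Part 3.** Let $\Psi$ be admissible. Then $\Sigma=0$. This follows from (A1) if $s<2$, and from (10) and $m(2)<1$ otherwise.

Choose $t\in(s,s')$ with $m(t)<1$. By (A1) and (2), $\int(1\wedge|x|^t)\,d\nu<\infty$. Put
$$k=\hat e_\alpha\wedge\hat e_t,\qquad f=k-\hat Pk\ge0.$$
Near $0$ we have $f\asymp|x|^t$. Moreover, $f$ is bounded, because $\hat e_\alpha-k$ is bounded and $\hat P\hat e_\alpha=\hat e_\alpha$. So $f\in L^1(\nu)$.

For $r>0$, the function $r^\alpha k(x/r)-k(x)$ has compact support and is $O(|x|^t)$. Thus (10) applies to it and gives
$$r^\alpha\int f(x/r)\,\nu(dx)=\int f\,d\nu.$$
Since $f$ is bounded below on some dyadic annulus, summing over annuli gives $\nu(|x|>r)\le Kr^{-\alpha}$ for all $r>0$.

Lemma 7 now applies to $h(a)=\int\chi(ax)\,\nu(dx)$ for every test function $\chi$. It shows that $\nu$ is $\alpha$-homogeneous, and symmetric if $-1\in\mathbb G$.

So $\Psi$ is a stable exponent, of the displayed form for some $w$ and $\omega$ [Sa, §14]. Invariance of $\nu$ is equivalent to $\omega\in\mathcal E_\alpha$. For such a $\Psi$, condition (A3) is automatic. Condition (A1) says $w=0$ when $\alpha<1$, and is automatic otherwise. Finally, for $r>0$,
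$$\kappa_\alpha(ry)=r^\alpha\kappa_\alpha(y)\quad(\alpha\ne1),\qquad\kappa_1(ry)=r\kappa_1(y)+\tfrac{2i}\pi\,yr\log r.$$
These identities turn (A2) into the stated equation for $w$. The symmetry argument applies to every $\omega\in\mathcal E_\alpha$, through the measure $\omega(d\theta)\,r^{-\alpha-1}dr$.

It remains to bound the dimension. Let $\mathcal H$ be the space of continuous, positively $\alpha$-homogeneous, $\hat P$-invariant real functions.

Let $f$ be positively $\alpha$-homogeneous and Lipschitz on $\mathbb S$. Since $a_n(\alpha)$ is bounded, the functions $\hat P^nf$ are bounded and uniformly Hölder on $\mathbb S$. A subsequential limit of their Cesàro means lies in $\mathcal H$ and has the same integral as $f$ against every $\omega\in\mathcal E_\alpha$. Thus $\mathcal H$ separates $\mathcal E_\alpha$, and its even part separates the symmetric elements.

For $f\in\mathcal H$, the set where $f/\hat e_\alpha$ is maximal is a closed cone in $\mathbb R^d\setminus\{0\}$. With each $x$ it contains $\Gamma x\setminus\{0\}$. Let $x_0$ be a dominant eigenvector of a proximal $g\in\Gamma$. By irreducibility and iteration of $g$, this cone contains $x_0$ or $-x_0$. The same holds for the minimum.

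Hence $f$ is determined by $f(x_0)$ and $f(-x_0)$. So $\dim\mathcal H\le2$, and the even part of $\mathcal H$ has dimension one. A nonzero symmetric element of $\mathcal E_\alpha$ exists by symmetrization. ∎

## 7. Proof of Theorem C

A nonconstant solution requires $\alpha\le2$, by Theorem B. Lower $s$ so that $s<4$, with $s<2$ if $\alpha<2$, $s<1$ if $\alpha<1$, and $s<2\alpha$ if $\alpha>0$.

### The case $\nu\ne0$

Here $0<\alpha<2$, and Theorem B gives $|\Psi|\le K(|\xi|^{s/2}+|\xi|^s)$. Hence
$$|\Delta_\Psi|\le K(1+N)\big((D|\xi|)^{s/2}+(D|\xi|)^s\big),$$
so $q_\Psi\le K|\xi|^s$. Lemma 1 and (13) give $|1-\phi|\le K|\xi|^{s/2}$. Consequently $\sigma\le\mathbb E|\Phi_1-1|^2\le K|\xi|^s$, and (12) yields
$$\log\phi(\xi)=\Psi(\xi)+O(|\xi|^s)\qquad(\xi\to0).$$

Since $s>\alpha$, the sums $n^{-1/\alpha}(X_1+\dots+X_n)$, suitably centred, converge to the stable law with exponent $\Psi$. By the domain-of-attraction criterion [Rv], this implies $y^\alpha\mathbb P(X/y\in\cdot)\to\nu$. Positivity holds because $\int|\xi\theta|^\alpha\omega(d\theta)>0$ for $\xi\neq0$, as in Lemma 6.

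### The case $\nu=0$

**Step 1: $\mathbb E|X|^s<\infty$.** By Theorems A and B, there are three possibilities for $X$ in law.

* If $\alpha<1$, then $X=R^*$.
* If $1\le\alpha<2$, then $X=b+\sum_vL_vC_v'$, where the $C'_v$ are centred copies of $C'$.
* If $\alpha=2$, then $X-b$ is conditionally centred Gaussian. Its covariance is the limit of the martingale $\sum_{|v|=n}L_v\Sigma L_v^\top$.

The first case was covered in Section 2. For the other two, use the inequality $\mathbb E|\sum Y_k|^p\le K\sum\mathbb E|Y_k|^p$, valid for martingale differences and $1\le p\le2$ [vBE]. Take $p=s$ and $p=s/2$ respectively. In both cases the right side is at most $K\sum_na_n(s)<\infty$.

**Step 2: the nonlinear error.** Fix a test function $\chi$. By scaling, assume it vanishes on the unit ball. Put $h(a)=\mathbb E\chi(aX)$. We show that there is $\tau_0>0$ such that, for every $t\in[s,\beta]$,

$$\sup_{y>0}y^t\,\mathbb P(|X|>y)<\infty\quad\Longrightarrow\quad|h-Ph|(a)\le K(1\wedge\|a\|)^{t+\tau_0}. \tag{14}$$

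Choose $p\in(1,2]$ with $p\beta<s'$, and $\gamma>0$ with $(1-\gamma)p>1$. Let $r=\|a\|$ be small, and put $z=r^\gamma$ and $Y_j=aT_jX_j$. Then
$$(h-Ph)(a)=\mathbb E\Big[\chi\Big(aC+\sum_jY_j\Big)-\sum_j\chi(Y_j)\Big].$$

Consider the event that $N\le z^{-1/2}$, $|aC|\le z$, and at most one $|Y_j|$ exceeds $z$. On this event the integrand has modulus at most $Kz^{1/2}\mathbf 1\{\max_j|Y_j|>\frac12\}$. It therefore contributes at most $Kz^{1/2}r^t$.

Elsewhere the integrand has modulus at most $K(1+N)$. The event $N>z^{-1/2}$ contributes $O(r^k)$ for every $k$. The event $|aC|>z$ contributes at most $K(r/z)^{pt}$. Given the coefficients, the probability that two of the $|Y_j|$ exceed $z$ is at most
$$1\wedge\big(KND^t(r/z)^t\big)^2\le\big(KND^t(r/z)^t\big)^p.$$
So this event also contributes at most $K(r/z)^{pt}$. This proves (14).

By Step 1, $|h|\le K\|a\|^s$. So $P^nh\to0$ and $h=G(h-Ph)$.

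Suppose the tail bound in (14) holds for $t$, and let $t'\in[s,\beta)$ with $t'\le t+\tau_0$. Since $m(t')<1$, we get $|h|\le K\|a\|^{t'}$. Taking $\chi\ge\mathbf 1_{|x|\ge2}$ and $a=rI$ gives the tail bound for $t'$. By iteration it holds for all $t\in[s,\beta)$. Hence, for some $\tau>0$ with $\beta+\tau<s'$,

$$|h-Ph|\le K(1\wedge\|a\|)^{\beta+\tau}. \tag{15}$$

**Step 3: convergence.** Write $e=e_\beta$. Let $(B_n)$ be the Markov chain on nonzero matrices with kernel $Qf=P(ef)/e$. Then
$$\mathbb E_a\|B_n\|^{s-\beta}\le K\rho^n\|a\|^{s-\beta}.$$
So $\|B_n\|\to\infty$ a.s. By Markov's inequality and the strong Markov property, the expected number of visits to a shell $\{2^l\le\|a\|<2^{l+1}\}$ is bounded, uniformly in $l$ and in the starting point.

Summing (15) over shells shows that $h/e=\sum_nQ^n\big((h-Ph)/e\big)$ is bounded. Thus $\mathbb P(|X|>y)\le Ky^{-\beta}$, and $h$ is $\beta$-regular.

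Choose $r_k\downarrow0$ such that $h_k=r_k^{-\beta}h(r_k\,\cdot)$ converges locally uniformly to some $h_\infty$. By (15), $Ph_\infty=h_\infty$. By Lemma 7, $h_\infty$ is positively $\beta$-homogeneous.

The functions $Z_k=(h_k-h_\infty)/e$ are uniformly bounded, and $|Z_k-QZ_k|\le Kr_k^\tau\|a\|^\tau$. Start the chain at $a$ with $0<\|a\|\le1$, and let $\zeta$ be its exit time from the unit ball.

The shell bound gives $\mathbb E_a\sum_{n<\zeta}\|B_n\|^\tau\le K$. Since $Q\|\cdot\|^\tau\le K\|\cdot\|^\tau$, also $\mathbb E_a\|B_\zeta\|^\tau\le K$. Optional stopping gives, for every $y>1$,
$$|Z_k(a)|\le Kr_k^\tau+\sup_{1\le\|a'\|\le y}|Z_k(a')|+Ky^{-\tau}.$$

Let $k\to\infty$ and then $y\to\infty$. By homogeneity of $h_\infty$, we obtain
$$\sup_{0<\|a\|\le r_k}|h(a)-h_\infty(a)|/e(a)\to0.$$
Thus $r^{-\beta}\mathbb E\chi(rX)\to h_\infty(I)$ as $r\to0$. This holds for every test function, and the tail bound gives tightness at infinity. Hence the measures $y^\beta\mathbb P(X/y\in\cdot)$ converge.

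**Step 4: positivity.** The rows $\xi$ for which $\xi X$ is constant form a proper subspace. It is invariant, because a sum of independent variables is constant only if each term is. So it is $0$. By compactness of the sphere, there is $c>0$ with
$$\sup_{y\in\mathbb R}\mathbb P(|\xi X-y|\le c)\le1-c\qquad(|\xi|\ge1).$$

Put $p(\xi)=\mathbb P(|\xi L_v|>1\text{ for some }v)$. Iterate (1) up to generation $n$, stopping each branch at its first vertex with $|\xi L_v|>1$. Condition on everything except the copy of $X$ at one such vertex, and let $n\to\infty$. This gives

$$\mathbb P(|\xi X|>c)\ge c\,p(\xi). \tag{16}$$

We have $p=\mathcal Np$ on the closed unit ball, and $p=1$ outside it. We construct a subsolution. Take $\tau>0$ so small that $q=1+\tau/\beta\le2$ and $q(\beta+\tau)<s'$. Put $f=e_\beta+e_{\beta+\tau}$ on rows. Log-convexity gives $m(\beta+\tau)>1$. Hence, for $|\xi|\le1$,
$$Pf\ge f+c'|\xi|^{\beta+\tau},\qquad\mathbb E\Big(\sum_jf(\xi T_j)\Big)^q\le K|\xi|^{\beta+\tau}.$$

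Let $p_0=1-e^{-\epsilon f}$. Using $1-e^{-y}\ge y-y^q$, we get, for small $\epsilon$ and $|\xi|\le1$,
$$\mathcal Np_0\ge\epsilon Pf-K\epsilon^q|\xi|^{\beta+\tau}\ge\epsilon f\ge p_0.$$

The function $z=(p_0-p)^+$ vanishes outside the unit ball. It therefore satisfies $z\le Pz$ and $z\le K|\xi|^s$. Thus $z\le P^nz\to0$, so $p\ge p_0$.

By (16), $\mathbb P(|\xi X|>c)\ge c''|\xi|^\beta$ for all $|\xi|\le1$. The limit measure is homogeneous, so this proves the positivity claim. ∎
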